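\documentclass[reqno,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\lec}{\lesssim}

\title{The regularity of axially-symmetric Navier--Stokes flows\\ is decided on the axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study axisymmetric Navier--Stokes flows with swirl of arbitrary size, in a finite cylinder or in $\R^3$. We prove an a priori estimate that bounds the energy norm of $\omega_\varphi/r$, a subcritical quantity, by the integral of $|v|^6+|\omega|^3$ over the symmetry axis alone. We show that no singularity can form if the restrictions of the velocity and the vorticity to the axis obey a condition of Serrin, Beale--Kato--Majda or Type~I kind, the last one in $L_p$, $p<\infty$, with an arbitrary constant. Nothing is assumed at any point off the axis. If the swirl is below an absolute constant near the axis, then a condition on the axial velocity suffices. The proof combines a stopping-time decomposition of the axis with unique continuation for the angular velocity.
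\end{abstract}

\noindent{\bf keywords:} Navier--Stokes equations, axial symmetry, regularity criteria, unique continuation

\section{Introduction}

We study axisymmetric solutions of
\begin{equation}\label{nse}
\p_tv-\Delta v+(v\cdot\nabla)v+\nabla P=f,\qquad \operatorname{div}v=0\qquad\text{in }\Omega^T=\Omega\times(0,T),
\end{equation}
where $T<\infty$, the viscosity is normalized to $1$, and $\Omega=\{r<R,\ |z|<a\}$ in cylindrical coordinates $(r,\varphi,z)$. Writing $\omega=\operatorname{curl}v$, we impose the boundary conditions of Ladyzhenskaya \cite{L} in the form used by O\.za\'nski and Zaj\k aczkowski \cite{OZ},
\begin{equation}\label{bcs}
v_r=v_\varphi=\omega_\varphi=0\ \text{ for }r=R,\qquad v_z=\omega_\varphi=\p_zv_\varphi=0\ \text{ for }z=\pm a.
\end{equation}
Mirror reflection in the planes $z=\pm a$ extends $v$ and $f$ to $4a$-periodic fields in the pipe $\{r\le R\}$. We assume that $f$ is axisymmetric and that its extension is smooth for $t\in[0,T]$. We call $v$ \emph{regular on} $[0,T)$ if its extension is smooth for $t\in[0,T)$.

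We set $b=v_r\bar e_r+v_z\bar e_z$, $F=\operatorname{curl}f$, $L=\Delta+\frac2r\p_r$, and
\[
u=rv_\varphi,\qquad g=\frac{v_\varphi}r,\qquad W=\frac{v_r}r,\qquad \Gamma=\frac{\omega_\varphi}r,\qquad \Phi=\frac{\omega_r}r=-\p_zg.
\]
These functions satisfy
\begin{align}
\p_tu+b\cdot\nabla u-\Delta u+\tfrac2r\p_ru&=rf_\varphi,\label{equ}\\
\p_tg+b\cdot\nabla g-Lg+2Wg&=f_\varphi/r,\label{eqg}\\
\p_t\Gamma+b\cdot\nabla\Gamma-L\Gamma&=\p_z(g^2)+F_\varphi/r,\label{eqG}\\
\p_t\Phi+b\cdot\nabla\Phi-L\Phi&=(\omega_r\p_r+\omega_z\p_z)W+F_r/r.\label{eqP}
\end{align}
The maximum principle for the \emph{swirl} $u$ gives
\begin{equation}\label{max}
|u|\le D:=\|u(0)\|_{L_\infty}+\|rf_\varphi\|_{L_1(0,T;L_\infty)}.
\end{equation}
As in \cite{CFZ,OZ}, the size of a solution is measured by
\[
X(t)=\|\Phi\|_{V(\Omega^t)}+\|\Gamma\|_{V(\Omega^t)},\qquad \|h\|_{V(\Omega^t)}=\|h\|_{L_\infty(0,t;L_2(\Omega))}+\|\nabla h\|_{L_2(\Omega^t)}.
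\]
If $X(T)<\infty$, then $v\in W_2^{4,2}(\Omega^T)$ by \cite[Section~7]{OZ}, and no singularity occurs at time $T$.

Solutions without swirl are globally regular \cite{L,UY}. With swirl this is an open problem, and by \cite{CKN} a singularity can only lie on the axis. One group of regularity criteria requires the swirl to decay at the axis. H\"older decay suffices by Chen, Fang and Zhang \cite{CFZ}, and the bound $|u|\le c|\log r|^{-k}$ suffices with $k=2$ \cite{LZ}, $k=3/2$ \cite{W} and $k=5/4$ \cite{Pal}. A second group excludes Type~I blow-up \cite{CSTY1,CSTY2,KNSS,Se}, with slightly supercritical, one-sided and anisotropic refinements \cite{Pan,Zh,CIV}. The criterion of \cite{OZ} is a lower bound on the ratio of the $L_d$ and $L_\infty$ norms of $v_\varphi$.

All these conditions are imposed in a three-dimensional neighbourhood of the axis. They leave open the possibility that a swirling vortex ring shrinks to a point while the flow on the axis stays bounded. We show that this cannot happen, in a scale-invariant sense.

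On the axis both $v$ and $\omega$ are parallel to $\bar e_z$, so they reduce to two scalar functions of one space variable,
\[
w(z,t)=v_z(0,z,t),\qquad \zeta(z,t)=\omega_z(0,z,t),\qquad z\in\I:=(-a,a).
\]
Writing $|\cdot|_{p,A}$ for the norm of $L_p(A)$, we set
\[
\E(t)=\|\Gamma\|_{V(\Omega^t)}^2+|g|_{4,\Omega^t}^4 .
\]

\begin{theorem}[Estimate from the axis]\label{T1}
Let $v$ be a regular solution of \eqref{nse}--\eqref{bcs} on $[0,T)$. Then
\begin{equation}\label{main}
\E(t)\le C_0+C\int_0^t\!\!\int_\I\left(w^6+|\zeta|^3\right)dz\,dt'\qquad\text{for all }t<T.
\end{equation}
Here $C$ depends only on $D$. The constant $C_0$ depends only on the data and on the solution on an arbitrarily short initial time interval.
\end{theorem}

The quantity $\E$ and the integral in \eqref{main} have the same scaling, and the estimate is linear however large the swirl is. Its proof also gives the following scale-invariant criteria.

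\begin{theorem}[Regularity from the axis]\label{T2}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $v$ be a regular solution of \eqref{nse}--\eqref{bcs} on $[0,T)$. Suppose that one of the conditions
\begin{enumerate}
\item[(V1)] $w\in L_q(0,T;L_p(\I))$, where $\frac1p+\frac2q=1$ and $2\le p\le\infty$,
\item[(V2)] $\sup_{t<T}\,(T-t)^{\frac12-\frac1{2p}}|w(t)|_{p,\I}<\infty$ for some $2\le p<\infty$,
\item[(V3)] $\p_zw\in L_1(0,T;L_\infty(\I))$
\end{enumerate}
holds, together with one of the conditions
\begin{enumerate}
\item[(S1)] $\zeta\in L_q(0,T;L_p(\I))$, where $\frac1p+\frac2q=2$ and $1\le p\le\infty$,
\item[(S2)] $\sup_{t<T}\,(T-t)^{1-\frac1{2p}}|\zeta(t)|_{p,\I}<\infty$ for some $1\le p<\infty$,
\item[(S3)] $|u|\le\varepsilon_0$ in $\{r<r_0\}\times(T-r_0^2,T)$ for some $r_0>0$.
\end{enumerate}
Then $X(T)<\infty$, and so $T$ is not a blow-up time.
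\end{theorem}

For example, at a blow-up time $T$ one must have
\[
\int_0^T\sup_{r=0}|\nabla v|\,dt=\infty\qquad\text{and}\qquad\int_0^T\sup_{r=0}\left(|v|^2+|\omega|\right)dt=\infty .
\]
The first statement confines a criterion of Beale--Kato--Majda type \cite{BKM} to a line. Moreover, for every $A$ and $z_0$, the Type~I bound
\[
|v|+|\omega|^{1/2}\le\frac{A}{|z-z_0|+\sqrt{T-t}}
\]
must fail on the axis itself. Condition (S3) holds if $D\le\varepsilon_0$, and also if $u$ has any modulus of continuity at the axis, uniformly in $z$ and $t$.

We know of no earlier criterion that bounds only the restriction of the solution to the axis. The closest work is that of Zaj\k aczkowski \cite{Z}, which, as explained in \cite{OZ}, requires the modified stream function to vanish on the axis. This is the exact identity $w\equiv0$. The dynamics of the axis values was studied in a one-dimensional model by Hou and Li \cite{HL}.

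Both theorems start from the bound of $\Gamma$ by $\int g^4$, an inequality also exploited in \cite{LZ}. By \eqref{max}, the part of a parabolic cell of size $\rho$ in which $r\sim\rho$ contributes at most a multiple of $D^4\rho^{-3}$ to this integral. Cells in which the dissipation of $\Gamma$ is much larger than that can be absorbed. In the remaining cells, a bound on $w$ controls the meridional velocity. Unique continuation then shows that $g$ is small in the cell if it is small on the axis. To conclude, we use the following Type~I statement.

\begin{theorem}\label{T3}
If $v$ is regular on $[0,T)$ and $\sup_{t<T}(T-t)^{3/2}\E(t)<\infty$, then $X(T)<\infty$.
\end{theorem}
\begin{proof}
See Section~\ref{s6}.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}\label{s11}

From now on we work with the periodic extension, and $\Omega$, $\I$ denote one period of the pipe and of its axis. This only doubles the integrals.

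We first decompose the axis. Fix $0\le t_0<t_1<T$. Let either $\tilde w=0$ or $\tilde w=w$, the second choice being allowed only if
\begin{equation}\label{log2}
\int_{t_0}^T|\p_zw|_{\infty,\I}\,dt\le\log2 .
\end{equation}
Define $Z(\alpha,t)$ by $\p_tZ=\tilde w(Z,t)$ and $Z(\alpha,t_0)=\alpha$. Then $\frac12\le\p_\alpha Z\le2$. (Cells that follow the flow also appear in \cite{Y}.) Fix $t_*\in(t_1,T)$ and a number $\rho_0=2^{-k}a$ with $\rho_0\le\min\{a/8,R/4,\sqrt{t_1-t_0}/4\}$.

A \emph{box} $B$ of size $\rho=\rho_B\in\{\rho_0,\rho_0/2,\rho_0/4,\dots\}$ is a rectangle
\[
[\alpha_B,\alpha_B+\rho)\times(t_B-\rho^2,t_B],\qquad \alpha_B\in\rho\mathbb Z,\quad t_B\in\{t_*,\,t_*-\rho^2,\,t_*-2\rho^2,\dots\},
\]
taken modulo the period. We identify it with its image under $(\alpha,t)\mapsto(Z(\alpha,t),t)$. Each box is the disjoint union of eight boxes of half its size. If $t_B>t_1$, we set
\[
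B^*=\{(z,t):|z-Z(\alpha_B,t)|<4\rho,\ t_B-16\rho^2<t\le t_B\},\qquad \tilde w_B(t)=\p_tZ(\alpha_B,t).
\]
All sums in this subsection are over boxes with $t_B>t_1$. We call such a box \emph{active} if
\begin{equation}\label{active}
\iint_{B^*}\left(|w-\tilde w_B|^2+|\zeta|\right)dz\,dt>4\kappa\rho_B .
\end{equation}

We need two facts. In Lemma~\ref{l5} we find $\kappa,C>0$, depending only on $D$, such that for all sufficiently small $\rho_0$
\begin{equation}\label{key}
\E(t_*)\le C_0+C\sum_{B\text{ active}}\rho_B^{-3},
\end{equation}
with $C_0$ independent of $t_*$. Under (S3), and for $t_0\ge T-r_0^2$, the term $|\zeta|$ may be removed from \eqref{active}. In Lemma~\ref{pack} we show that
\begin{equation}\label{packing}
\sum_{B:\ \rho_B^3m(B^*)>\lambda}\rho_B^{-3}\le\frac c\lambda\, m\big(\I\times(t_0,t_*]\big)
\end{equation}
for every finite measure $m$ and every $\lambda>0$, where $c$ is absolute.

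\medskip\noindent\emph{Proof of Theorem \ref{T1}.} Take $\tilde w=0$, $t_0=0$ and any $t_1$. Let $h=w^2+|\zeta|$. Since $|B^*|=128\rho^3$, H\"older's inequality shows that an active box satisfies $\rho^3\iint_{B^*}h^3\gtrsim\kappa^3$. We apply \eqref{packing} with $dm=h^3dz\,dt$ and insert the result into \eqref{key}. For $t\le t_1$ we use that $\E$ is nondecreasing.\qed

\medskip\noindent\emph{Proof of Theorem \ref{T2}.} We first claim that, if $h\ge0$ satisfies (S1) or (S2) in place of $\zeta$, and $\rho_0$ is small enough, then
\begin{equation}\label{count}
\sum_{B:\ \iint_{B^*}h>2\kappa\rho_B}\rho_B^{-3}\le C(T-t_*)^{-3/2},
\end{equation}
with $C$ independent of $t_*$. Under (S1), H\"older's inequality gives
\[
\iint_{B^*}h\lec\rho\,\|h\|_{L_q(t_B-16\rho^2,\,t_B;\,L_p(\I))}.
\]
The last norm tends to $0$ with $\rho$, uniformly in $B$, because $q\le2$. So the sum is empty for small $\rho_0$.

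Under (S2), let $n$ be the number of boxes in the sum with given $\rho$ and $t_B$. The corresponding sets $B^*$ have bounded overlap, and each time slice of their union has length at most $8n\rho$. If $n\geq1$, then
\[
n\rho\le C(n\rho)^{1-\frac1p}\int_{t_B-16\rho^2}^{t_B}(T-t)^{-1+\frac1{2p}}dt,
\]
and therefore
\[
n^{1/p}\le C\min\Big\{1,\Big(\frac{\rho^2}{T-t_B}\Big)^{1-\frac1{2p}}\Big\}.
\]
Thus $n\le C$, and $n=0$ unless $T-t_B\le C\rho^2$. It follows that there are at most $C$ boxes of each size, and none with $\rho^2<(T-t_*)/C$. This proves \eqref{count}.

An active box satisfies $\iint_{B^*}|\zeta|>2\kappa\rho$ or $\iint_{B^*}|w-\tilde w_B|^2>2\kappa\rho$. Boxes of the first kind are controlled by \eqref{count} under (S1) or (S2), and need not be considered under (S3).

Under (V1) or (V2) we take $\tilde w=0$. Then $h=w^2$ satisfies (S1) or (S2), and \eqref{count} also controls the boxes of the second kind.

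Under (V3) we take $\tilde w=w$, with $t_0$ so close to $T$ that \eqref{log2} holds. Then $\tilde w_B(t)=w(Z(\alpha_B,t),t)$, and so
\[
\frac1\rho\iint_{B^*}|w-\tilde w_B|^2\lec\rho\iint_{B^*}|\p_zw|^2\lec\Big(\rho^3\iint_{B^*}|\p_zw|^3\Big)^{2/3}.
\]
By \eqref{packing}, and by \eqref{kin} and \eqref{ell} below, the boxes of the second kind contribute at most
\[
C\int_{t_0}^{t_*}\!\!\int_\I|\p_zw|^3\le C\int_{t_0}^{t_*}|\p_zw|_{\infty,\I}\,\E(t)\,dt .
\]

In every case \eqref{key}, followed by Gronwall's inequality in the case (V3), gives $\E(t_*)\le C(T-t_*)^{-3/2}$ for all $t_*\in(t_1,T)$. Theorem~\ref{T3} completes the proof.\qed

\begin{remark}[The Cauchy problem]
Theorems \ref{T1} and \ref{T2} also hold for $\Omega=\R^3$ and $\I=\R$, with $f=0$, $u(0)\in L_\infty$, and $v\in C([0,T);H^m)$ for every $m$. The estimates \eqref{energy} and \eqref{ell} hold there too, see \cite{CFZ,W}. The trace bound in \eqref{ell} follows by multiplying $LW=\p_z\Gamma$ by $W$. Our proofs use the boundedness of $\Omega$ only to handle the force and in Lemma~\ref{lW}, where the homogeneous Sobolev inequalities serve instead.
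\end{remark}

\begin{remark}[The ratio condition of \cite{OZ}]
By \eqref{max} we have $|v_\varphi|_{d,\Omega}^d\le CD^2|v_\varphi|_{\infty,\Omega}^{d-2}$ for $d>2$. A positive lower bound on the ratio of the $L_d$ and $L_\infty$ norms therefore forces $v_\varphi$ to be bounded throughout $\Omega^T$. The conditions (V1)--(V3), (S1) and (S2) are scale invariant and concern only a line.
\end{remark}

\begin{remark}[What remains open]
We do not prove global regularity. Theorem~\ref{T2} reduces it to a bound on the two functions $w$ and $\zeta$, and we have no a priori bound on them at the critical scaling. The endpoint $p=\infty$ of (V2) and (S2) is also not covered.
\end{remark}

Section~\ref{s2} collects preliminary estimates. In Section~\ref{s3} we bound the meridional velocity in a cell, and in Section~\ref{s4} we prove the unique continuation property. Section~\ref{s5} contains the proof of \eqref{key}, and Section~\ref{s6} that of Theorem~\ref{T3}.

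\section{Preliminaries}\label{s2}

\subsection{Notation}

We write $|\cdot|_p=|\cdot|_{p,\Omega}$ and denote absolute constants by $c$. The functions $g,W,\Gamma,\Phi$ of a regular solution are smooth functions of $(r^2,z,t)$, see \cite{LW}. The same is true of $f_\varphi/r$, $F_r/r$ and $F_\varphi/r$, and we let $K_f$ be a common bound for these three. The identities $\operatorname{div}v=0$ and $\omega_\varphi=\p_zv_r-\p_rv_z$ give
\begin{equation}\label{kin}
\p_zv_z=-2W-r\p_rW,\qquad \p_rv_z=r(\p_zW-\Gamma),\qquad \p_zw=-2W|_{r=0}.
\end{equation}
Moreover $\zeta=2g|_{r=0}$. We will use the measure
\begin{equation}\label{mu}
d\mu=\left(|\nabla\Gamma|^2+|\nabla^2W|^2+g^4\right)dx\,dt+\Gamma^2\big|_{r=0}\,dz\,dt,
\end{equation}
whose last part is carried by the axis.

Equations \eqref{equ}--\eqref{eqG} and \eqref{kin} are invariant under the change of frame $z\mapsto z-Z(t)$, $v_z\mapsto v_z-Z'(t)$. They are also invariant under the scaling $v\mapsto\lambda v(\lambda x,\lambda^2t)$. When a cell of size $\lambda$ is scaled to unit size, $\mu$ is multiplied by $\lambda^3$, while $\iint w^2$ and $\iint|\zeta|$ are multiplied by $\lambda^{-1}$. The functions $u$, $g$, $f_\varphi/r$ and $F_\varphi/r$ are multiplied by $1$, $\lambda^2$, $\lambda^4$ and $\lambda^5$, respectively.

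\subsection{Inequalities}

\begin{lemma}[Packing]\label{pack}
Inequality \eqref{packing} holds.
\end{lemma}
\begin{proof}
We work in the $(\alpha,t)$ plane and extend $m$ by zero outside $t_0<t\le t_*$. Since $\p_\alpha Z\ge\frac12$, the set $B^*$ is covered by $16\times16$ boxes of size $\rho_B$. Each box takes part in at most $256$ such coverings. Call a box $B'$ \emph{large} if $\rho_{B'}^3m(B')>\lambda/256$. The left-hand side of \eqref{packing} is at most $256$ times the sum of $\rho_{B'}^{-3}$ over all large boxes.

The sizes of large boxes are bounded below, because $m$ is finite. So each large box contains a minimal one, and the minimal ones are disjoint. The sum of $\rho^{-3}$ over all boxes that contain a given minimal box $B'$ is at most $\frac87\rho_{B'}^{-3}\le cm(B')/\lambda$. Summing over the minimal boxes gives the claim.
\end{proof}

We will also use that, for $0<\gamma<1$ and $\eta>0$,
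\begin{equation}\label{hardy}
|r^{\gamma-1}h|_2\le\eta|\nabla h|_2+C_{\gamma,\eta}|h|_2 .
\end{equation}
This follows on each slice $z=\mathrm{const}$ from H\"older's inequality and the two-dimensional Gagliardo--Nirenberg inequality, since $r^{2\gamma-2}\in L_{p,\mathrm{loc}}(\R^2)$ for some $p>1$.

\subsection{Basic estimates}

The energy inequality (see \cite[Section~2.3]{OZ}) gives
\begin{equation}\label{energy}
|g|_{2,\Omega^T}\le C,
\end{equation}
where $C$ depends only on the data. We have $W=-\p_z\psi_1$, where $\psi_1$ is the modified stream function. The elliptic estimates of \cite[Lemmas 3.2 and 3.3]{OZ} thus give
\begin{equation}\label{ell}
|\nabla W|_2^2+\int_\I W^2\big|_{r=0}\,dz\le c|\Gamma|_2^2,\qquad |\nabla^2W|_2\le c|\p_z\Gamma|_2 .
\end{equation}

\begin{lemma}[Energy estimate for $\Gamma$]\label{lG}
For $t<T$,
\begin{equation}\label{Gen}
\E(t)+\mu\big(\Omega\times(0,t]\big)\le C_0+c|g|_{4,\Omega^t}^4,
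\end{equation}
where $C_0$ depends only on the data.
\end{lemma}
\begin{proof}
Multiplying \eqref{eqG} by $\Gamma$, and using $\Gamma|_{r=R}=0$, we obtain
\[
\frac12\frac d{dt}|\Gamma|_2^2+|\nabla\Gamma|_2^2+2\pi\int_\I\Gamma^2\big|_{r=0}\,dz=-\int_\Omega g^2\p_z\Gamma+\int_\Omega\frac{F_\varphi}r\Gamma .
\]
By the inequalities of Young and Poincar\'e, the right-hand side is at most $\frac12|\nabla\Gamma|_2^2+|g|_4^4+CK_f^2$. We integrate in time and use \eqref{ell}.
\end{proof}

\begin{lemma}[Pointwise bounds for $W$]\label{lW}
We have
\[
|W|_\infty\le C|\Gamma|_2^{1/2}|\nabla\Gamma|_2^{1/2},\qquad |r^{1/10}W|_\infty\le C|\Gamma|_2^{3/5}|\nabla\Gamma|_2^{2/5}.
\]
\end{lemma}
\begin{proof}
Let $[W]$ be the $C^{1/2}$ seminorm of $W$. Since $W$ and $\Gamma$ vanish for $r=R$, the inequalities of Sobolev, Morrey and Poincar\'e and \eqref{ell} give $|W|_6\lec|\Gamma|_2$ and $[W]\lec|\nabla\Gamma|_2$.

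Suppose that $|W(r,z)|=\lambda>0$, and let $\delta=(\lambda/(2[W]))^2$. Then $\delta\le R-r$, and $|W|\ge\lambda/2$ within distance $\delta$ of the circle through $(r,z)$. Hence $\lambda^6\delta^2(r+\delta)\lec|\Gamma|_2^6$. Keeping $\delta$ in the bracket gives the first bound, and keeping $r$ gives the second.
\end{proof}

\section{Estimates for the meridional velocity in a cell}\label{s3}

Let $\C=\{r<1,\ |z|<1\}\subset\R^3$ and $Q=\C\times(-1,0]$. In this section all spatial norms are taken over $\C$.

\begin{lemma}\label{l3}
Let $M\ge1$. Let $v$ be a smooth, axisymmetric, divergence-free field on $\overline Q$ that satisfies \eqref{eqG}. Suppose that
\begin{equation}\label{hyp3}
\mu(Q)\le M,\qquad \int_{-1}^0\!\int_{-1}^1w^2\,dz\,dt\le1,\qquad |F_\varphi/r|\le1\ \text{ in }Q.
\end{equation}
Then
\[
\int_{-1}^0\left(|W|_\infty^2+|b|_\infty^2\right)dt\le C_M .
\]
\end{lemma}

The axis part of $\mu$ is essential here. The shear flow $v=Ar^2\bar e_z$ has $w=0$, $W=0$ and $\nabla\Gamma=0$, and only $\Gamma|_{r=0}=-2A$ detects it.

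\begin{proof}
Define $d(t)\ge1$ by
\[
d(t)^2=1+\int_\C\left(|\nabla\Gamma|^2+|\nabla^2W|^2+g^4\right)dx+\int_{-1}^1\left(\Gamma^2|_{r=0}+w^2\right)dz .
\]
Then $\int_{-1}^0d^2\,dt\le3M$.

\medskip\noindent\texttt{Step 1.} We show that $\|W\|_{H^2(\C)}\lec d$.

Let $\ell$ be the affine function such that $W-\ell$ and $\nabla(W-\ell)$ have mean zero in $\C$. By axial symmetry $\ell=\ell_0+\ell_1z$. The inequalities of Poincar\'e and Sobolev give $|W-\ell|_\infty\lec\|W-\ell\|_{H^2}\lec d$. For $\phi\in C_c^\infty(-1,1)$, \eqref{kin} gives
\[
2\int W|_{r=0}\,\phi\,dz=\int w\phi'\,dz .
\]
Hence $|\int\ell\phi\,dz|\le C_\phi d$. Taking one even and one odd $\phi$, we obtain $|\ell_0|+|\ell_1|\lec d$.

\medskip\noindent\texttt{Step 2.} We control $b$ by a mean value of $\Gamma$.

Fix an axisymmetric $\chi_0\in C_c^\infty(\C\setminus\{r=0\})$ with $\int\chi_0=1$, and set $m(t)=\int\Gamma\chi_0\,dx$. Then $|\Gamma-m|_6\lec d$. By \eqref{kin} and Step 1, $|\nabla v_z|_6\lec|m|+d$. Morrey's inequality bounds the oscillation of $v_z$ in $\C$ by the same quantity, and $\int w^2dz\le d^2$. Thus
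\begin{equation}\label{bm}
|W|_\infty+|b|_\infty\lec|m|+d .
\end{equation}
It remains to bound the finite number $S=\sup_t|m(t)|$.

\medskip\noindent\texttt{Step 3.} We compare $S$ with $\inf|m|$.

Testing \eqref{eqG} with $\chi_0$ gives
\[
m'=\int_\C\Big(-\nabla\Gamma\cdot\nabla\chi_0+\tfrac2r\chi_0\p_r\Gamma-\chi_0b\cdot\nabla\Gamma-g^2\p_z\chi_0+\chi_0F_\varphi/r\Big).
\]
So $|m'|\lec d(|m|+d)$ by \eqref{bm}. Gronwall's inequality, applied in both time directions, yields
\begin{equation}\label{SS}
S\le C_M\left(1+\inf_t|m(t)|\right).
\end{equation}

\noindent\texttt{Step 4.} We bound $\inf|m|$ using the axis.

Fix nonnegative $\phi\in C_c^\infty(-1,1)$ and $\eta\in C_c^\infty(-1,0)$, both with integral $1$. Fix $\xi\in C_c^\infty([0,1))$ equal to $1$ near $0$. For $\theta\in(0,1)$ let $\chi=\xi(r/\theta)\phi(z)\eta(t)$. Then $|\chi|_2+|\p_t\chi|_2\lec\theta$ and $|\nabla\chi|_2\lec1$. Testing \eqref{eqG} with $\chi$ gives
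\[
\int_Q\frac2r\chi\,\p_r\Gamma=\int_Q\Big(-\Gamma\p_t\chi+\nabla\Gamma\cdot\nabla\chi+\chi b\cdot\nabla\Gamma+g^2\p_z\chi-\chi F_\varphi/r\Big).
\]
By \eqref{bm}, the right-hand side is bounded in absolute value by
\[
c\int_{-1}^0\big(d+\theta(S+d)d\big)dt\le C_M(1+\theta S).
\]
Integrating by parts in $r$, we find that the left-hand side equals
\[
4\pi\int_{-1}^0\eta\Big(\int_\C\Gamma k_\theta\,dx-\int_{-1}^1\Gamma|_{r=0}\,\phi\,dz\Big)dt,\qquad k_\theta=-\frac{\xi'(r/\theta)\phi(z)}{2\pi\theta r}.
\]
The axis integral is bounded by $cd$. Since $\int k_\theta\,dx=1$ and $|k_\theta|_2\lec\theta^{-1}$, we also have $|\int\Gamma k_\theta\,dx-m|\lec d/\theta$. Therefore
\[
\inf|m|\le\Big|\int_{-1}^0\eta m\,dt\Big|\le C_M\left(\theta^{-1}+\theta S\right),
\]
where the first inequality holds because $m$ either vanishes somewhere or has constant sign. We insert this into \eqref{SS} and choose $\theta=\theta(M)$ small. This gives $S\le C_M$, and \eqref{bm} completes the proof.
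\end{proof}

\section{Unique continuation from the axis}\label{s4}

The operator $L$ is the Laplacian of $\R^5\ni x=(y,z)$, $y\in\R^4$, acting on functions of $r=|y|$ and $z$. In Lemmas \ref{l41} and \ref{l42} all operators and norms are five-dimensional. We write
\[
\C_\sigma=\{|y|<\sigma,\ |z|<\sigma\},\qquad Q_\sigma=\C_\sigma\times(-\sigma^2,0],
\]
\[
\mathcal W_\sigma=W_2^{2,1}(Q_\sigma)\cap L_\infty\big(-\sigma^2,0;W^1_{50/9}(\C_\sigma)\big).
\]
Since $50/9>5$, the Aubin--Lions--Simon lemma \cite{Si} shows that $\mathcal W_\sigma$ embeds compactly into $C(\overline{Q_\sigma})$ and into $L_2(-\sigma^2,0;H^1(\C_\sigma))$. We say that $G\in\mathcal W$ if $G\in\mathcal W_\sigma$ for every $\sigma<1$.

\begin{lemma}[Interior estimate]\label{l41}
Suppose that $G\in\mathcal W$ and
\[
|\p_tG-\Delta G|\le\beta(t)\left(|\nabla G|+|G|+1\right)\ \text{ in }Q_1,\qquad \|\beta\|_{L_2(-1,0)}+\|G\|_{L_2(Q_1)}\le\Lambda .
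\]
Then $\|G\|_{\mathcal W_\sigma}\le C(\Lambda,\sigma)$ for every $\sigma<1$.
\end{lemma}
\begin{proof}
Below, $\chi\in[0,1]$ denotes a smooth cutoff that vanishes near the parabolic boundary of the cylinder under consideration. Testing with $\chi^2G$ gives
\[
\frac d{dt}\int\chi^2G^2+\int\chi^2|\nabla G|^2\le C(1+\beta^2)\Big(1+\int\chi^2G^2\Big)+C\int_{\C_1}G^2 .
\]
By Gronwall's inequality, the statement
\begin{equation}\label{Pp}
G\text{ is bounded in }L_\infty^tL_p^x\text{ and }\nabla G\text{ in }L_2^tL_p^x,\text{ on each }Q_\sigma\text{ with }\sigma<1,
\end{equation}
holds for $p=2$.

Assume \eqref{Pp} for some $p\in[2,50/9]$. Let $\tilde G=\chi G$ and $h=\p_t\tilde G-\Delta\tilde G$. Then $|h|_p\le\beta|\nabla\tilde G|_p+k(t)$, where $k$ is bounded in $L_2$. Testing with $-\operatorname{div}(|\nabla\tilde G|^{p-2}\nabla\tilde G)$ gives
\[
\frac d{dt}|\nabla\tilde G|_p^p+c_p\big|\nabla|\nabla\tilde G|^{p/2}\big|_2^2\le C|\nabla\tilde G|_p^{p-2}|h|_p^2 .
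\]
By the Sobolev inequality in $\R^5$ it follows that
\[
|\nabla\tilde G(t)|_p^2+\|\nabla\tilde G\|_{L_p(-1,t;L_{5p/3})}^2\le C\int_{-1}^t|h|_p^2 .
\]
(This is a linear estimate for the heat equation, so it extends by density to all $h\in L_2^tL_p^x$.) Gronwall's inequality now bounds $\tilde G$ in $L_\infty^tW_p^1$. Together with the Sobolev embedding, this gives \eqref{Pp} with $5p/3$ in place of $p$.

We apply this argument for $p=2$, $10/3$ and $50/9$. The case $p=2$ also bounds $h$ in $L_2$, and hence $\tilde G$ in $W_2^{2,1}$.
\end{proof}

The drift in the next lemma is only square integrable in time, so we give a full proof. It uses Poon's frequency function \cite{Po}. The passage from vanishing of infinite order to vanishing in a ball follows a known pattern, see \cite{AV,ESS}, and see \cite{KT} for Carleman estimates with rough coefficients.

\begin{lemma}[Unique continuation]\label{l42}
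Let $G\in\mathcal W$ depend only on $(|y|,z,t)$, and let
\begin{equation}\label{dineq}
|\p_tG-\Delta G|\le\beta(t)\left(|\nabla G|+|G|\right)\ \text{ in }Q_1,\qquad\beta\in L_2(-1,0).
\end{equation}
If $G=0$ for $y=0$, then $G=0$ in $Q_1$.
\end{lemma}
\begin{proof}
We may assume that $\beta\ge1$. We say that $G$ \emph{vanishes to infinite order} at $(x_0,t_0)$ if the supremum $m(\rho)$ of $|G|$ over $(x_0,t_0)+Q_\rho$ is $O(\rho^n)$ as $\rho\to0$, for every $n$.

\medskip\noindent\texttt{Step 1.} $G$ vanishes to infinite order at $(0,t_0)$ for every $t_0\in(-1,0]$.

It suffices to show that, for every $\eta>0$, we have $m(\rho/2)\le\eta m(\rho)$ for all small $\rho$. Suppose that this fails along a sequence $\rho_n\to0$, and let
\[
G_n(x,t)=G(\rho_nx,t_0+\rho_n^2t)/m(\rho_n).
\]
Then $|G_n|\le1$ in $Q_1$, and $G_n$ satisfies \eqref{dineq} with a coefficient $\beta_n$ such that
\[
\|\beta_n\|_{L_2}^2=\int_{t_0-\rho_n^2}^{t_0}\beta^2\,dt\to0 .
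\]
By Lemma~\ref{l41}, a subsequence converges uniformly on each $Q_\sigma$, $\sigma<1$, to a solution $G_\infty$ of the heat equation. This limit vanishes for $y=0$, and $\sup_{Q_{1/2}}|G_\infty|\ge\eta$.

The function $G_\infty$ is analytic in $x$ and radial in $y$. So $G_\infty=\sum_ka_k(z,t)|y|^{2k}$ near $y=0$, and the heat equation gives
\[
4(k+1)(k+2)a_{k+1}=(\p_t-\p_z^2)a_k .
\]
Since $a_0=0$, all $a_k$ vanish. Hence $G_\infty=0$, a contradiction.

\medskip\noindent\texttt{Step 2.} If $G$ vanishes to infinite order at $(x_0,t_0)$ and $\{|x-x_0|\le\delta\}\subset\C_1$, then $G(x,t_0)=0$ for $|x-x_0|\le\delta/20$.

After a translation and a rescaling, $x_0=0$ and $\delta=1$. We use $\tau=t_0-t$ as the time variable, with $\tau$ small, and primes denote $d/d\tau$. In this step constants may depend on $G$.

Let $\tilde G=\chi G$, where $\chi(x)$ equals $1$ for $|x|\le\frac12$ and is supported in $|x|<1$. Let $h=\p_t\tilde G-\Delta\tilde G$ and $K_\tau=(4\pi\tau)^{-5/2}e^{-|x|^2/4\tau}$. Set
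\[
H=\int\tilde G^2K_\tau,\qquad N=\frac\tau H\int|\nabla\tilde G|^2K_\tau,\qquad J=\frac1H\int h^2K_\tau .
\]
Vanishing of infinite order implies that $H(\tau)=O(\tau^n)$ for every $n$.

In the variables $\xi=x/\sqrt\tau$ and $s=\log\tau$ we have $\p_s\tilde G=A\tilde G-\tau h$, where $A=-\Delta_\xi+\frac12\xi\cdot\nabla_\xi$. This operator is symmetric in $L_2(K_1d\xi)$, and in that space $H=\|\tilde G\|^2$ and $N=\langle A\tilde G,\tilde G\rangle/H$. Wherever $H>0$, we therefore have
\[
\p_sH=2NH-2\tau\langle\tilde G,h\rangle,\qquad
\p_sN=\frac2H\Big(\|(A-N)\tilde G\|^2-\tau\langle(A-N)\tilde G,h\rangle\Big)\ge-\frac{\tau^2}2J .
\]
The terms of $h$ that come from the cutoff are supported in $|x|\ge\frac12$, where $K_\tau\le Ce^{-1/(20\tau)}$. Since $G\in L_\infty^tH^1$ on the support of $\chi$, we obtain $J\le C\beta^2(N/\tau+1)$ as long as
\begin{equation}\label{cond}
H(\tau)\ge e^{-1/(20\tau)}.
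\end{equation}
Consequently, while \eqref{cond} holds,
\begin{equation}\label{odes}
(N+1)'\ge-C_1\beta^2(N+1),\qquad \frac N\tau-C_1\beta^2\le(\log H)'\le\frac{3N}\tau+C_1\beta^2 .
\end{equation}

Let $\epsilon=1/400$. We claim that $H(\tau)<e^{-\epsilon/\tau}$ for all small $\tau$. Otherwise $H(\tau_1)\ge e^{-\epsilon/\tau_1}$ for some $\tau_1$ that is as small as we wish. In particular we may assume that $C_1\int_0^{2\tau_1}\beta^2\le\log2$ and that $H\le1$ on $(0,2\tau_1]$.

By \eqref{odes} and continuity, $\log H\ge-\epsilon/\tau_1-1$ on $[\tau_1,2\tau_1]$, and \eqref{cond} holds there. Integrating the lower bound for $(\log H)'$ gives
\[
\int_{\tau_1}^{2\tau_1}N\,\frac{d\tau}\tau\le\frac\epsilon{\tau_1}+1 .
\]
So $N(\tau_2)+1\le2\epsilon/\tau_1$ for some $\tau_2\in[\tau_1,2\tau_1]$. We now let $\tau$ decrease from $\tau_2$. While \eqref{cond} holds, \eqref{odes} gives $N\le4\epsilon/\tau_1$. For $\tau\le\tau_1$ it then gives
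\[
\log H(\tau)\ge-\frac\epsilon{\tau_1}-\frac{12\epsilon}{\tau_1}\log\frac{\tau_1}\tau-1\ge-\frac{12\epsilon}\tau-1>-\frac1{20\tau}.
\]
Thus \eqref{cond} never fails, and $H(\tau)\ge C^{-1}\tau^{12\epsilon/\tau_1}$ for all $\tau\le\tau_1$. This contradicts the vanishing of infinite order, and the claim follows.

For $|x|\le1/20$ and small $\tau$ we have $K_\tau\ge e^{-1/(1600\tau)}$. By the claim,
\[
\int_{|x|\le1/20}G(x,t_0-\tau)^2dx\le e^{-3/(1600\tau)}\to0\qquad\text{as }\tau\to0 .
\]
Since $G$ is continuous, Step 2 follows.

\medskip\noindent\texttt{Step 3.} Let $O$ be the largest open subset of $\C_1$ such that $G=0$ on $O\times(-1,0]$. By Steps 1 and 2, $O$ contains the origin. If $x_0\in O$, then $G$ vanishes to infinite order at every point $(x_0,t_0)$. By Step 2, $O$ then contains the open ball with centre $x_0$ and radius $\operatorname{dist}(x_0,\p\C_1)/20$. So $O$ is relatively closed in $\C_1$, and $O=\C_1$.
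\end{proof}

We now return to the three-dimensional cell $Q$ of Section~\ref{s3}.

\begin{lemma}[Smallness of $g$ in a cell]\label{l43}
For every $M\ge1$ there is $\kappa(M)\in(0,1)$ with the following property. Let $v$ be as in Lemma~\ref{l3}, and let $g$ satisfy \eqref{eqg} with $|f_\varphi/r|\le\kappa(M)$ in $Q$. Suppose that
\[
\text{either}\qquad\int_{-1}^0\!\int_{-1}^1|\zeta|\,dz\,dt\le\kappa(M)\qquad\text{or}\qquad|u|\le\kappa(M)\ \text{ in }Q.
\]
Then $|g|\le1$ for $r<\frac12$, $|z|<\frac12$, $-\frac14<t\le0$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples $v_n$ with $\kappa(M)$ replaced by $1/n$. Let $G_n(y,z,t)=g_n(|y|,z,t)$. This function is smooth, and by \eqref{eqg}
\[
|\p_tG_n-\Delta G_n|\le\beta_n\left(|\nabla G_n|+|G_n|\right)+\tfrac1n,\qquad \beta_n=1+|b_n|_{\infty,\C}+2|W_n|_{\infty,\C}.
\]
By Lemma~\ref{l3}, $\beta_n$ is bounded in $L_2(-1,0)$. Since $r^3\le r$ in the cell and $\int_Qg_n^4\le M$, the sequence $G_n$ is bounded in $L_2(Q_1)$.

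By Lemma~\ref{l41}, along a subsequence $G_n\to G\in\mathcal W$ uniformly and in $L_2^tH^1$ on each $Q_\sigma$, $\sigma<1$. We may also assume that $\beta_n\rightharpoonup\beta$ in $L_2$. The strong convergence of $\nabla G_n$ lets us pass to the limit in the products, so $G$ satisfies \eqref{dineq}.

One of the two alternatives holds for infinitely many $n$. The first gives $G=0$ for $y=0$, because $\zeta_n=2g_n|_{r=0}$. The second gives $|y|^2G=0$. In both cases $G=0$, by Lemma~\ref{l42} or by continuity. This contradicts $\sup_{Q_{1/2}}|G_n|>1$.
\end{proof}

\section{The estimate from the axis}\label{s5}

We use the boxes of Section~\ref{s11}.

\begin{lemma}\label{l5}
There are $\kappa,C>0$, depending only on $D$, such that \eqref{key} holds for all sufficiently small $\rho_0$. The constant $C_0$ depends only on the data, on $\rho_0$, and on $|g|_{4,\Omega^{t_1}}$.

There is also an absolute constant $\varepsilon_0>0$ such that, if \textup{(S3)} holds and $t_0\ge T-r_0^2$, the same is true with $|\zeta|$ removed from \eqref{active}.
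\end{lemma}
\begin{proof}
Let $D'=D$ in the first case and $D'=1$ in the second. Let $M\ge1$ be a number depending only on $D'$, to be fixed below, and let $\kappa=\kappa(M)$ be given by Lemma~\ref{l43}. In the second case $\kappa$ is absolute, and we put $\varepsilon_0=\kappa$. We take $\rho_0$ so small that $4\rho_0\le1$ and $(4\rho_0)^4K_f\le\kappa$, and in the second case also $4\rho_0\le r_0$. In both cases $|u|\le D'$ for $r<\rho_0$ and $t>t_1$.

Call a box $B$ with $t_B>t_1$ \emph{heavy} if
\[
(4\rho_B)^3\mu\big(\{r<4\rho_B\}\times B^*\big)>M .
\]
Call it \emph{calm} if it is neither heavy nor active.

Let $B$ be calm. We pass to the frame that moves with $Z(\alpha_B,t)$, and rescale $\{r<4\rho_B\}\times B^*$ to the unit cell $Q$. The hypotheses of Lemma~\ref{l43} then hold. Since $\p_\alpha Z\le2$, the set $\{r<2\rho_B\}\times B$ is mapped into the half cell. Hence
\begin{equation}\label{calm}
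|g|\le\rho_B^{-2}\qquad\text{in }\{r<\rho_B\}\times B .
\end{equation}

Now take a point $(r,z,t)$ with $r>0$ and $t_1<t\le t_*$. If $r\ge\rho_0$, then $|g|\le D\rho_0^{-2}$ by \eqref{max}. If $r<\rho_0$, consider the finite chain of boxes that contain $(z,t)$ and have size greater than $r$. There are three cases.
\begin{enumerate}
\item The box of size $\rho_0$ is calm. Then $|g|\le\rho_0^{-2}$ by \eqref{calm}.
\item Some box is calm, but not the largest one. Let $B$ be the parent of the largest calm box. Then $B$ is not calm, and $|g|\le4\rho_B^{-2}$ by \eqref{calm}.
\item No box is calm. Let $B$ be the smallest one. Then $r\ge\rho_B/2$, and $|g|=|u|/r^2\le4D'\rho_B^{-2}$.
\end{enumerate}
It follows that
\[
g^4\le(1+D)^2\rho_0^{-4}g^2+4^4(1+D')^4\sum_{B\text{ not calm}}\rho_B^{-8}\,\mathbf 1_{\{r<\rho_B\}\times B}.
\]
The set $\{r<\rho_B\}\times B$ has measure at most $2\pi\rho_B^5$. Integrating and using \eqref{energy}, we obtain
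\[
|g|_{4,\Omega^{t_*}}^4\le C_0+c(1+D')^4\Big(\sum_{B\text{ heavy}}\rho_B^{-3}+\sum_{B\text{ active}}\rho_B^{-3}\Big).
\]
We apply \eqref{packing} to the projection of $\mu$ onto the $(z,t)$ plane, and then use \eqref{Gen}:
\[
\sum_{B\text{ heavy}}\rho_B^{-3}\le\frac cM\,\mu\big(\Omega\times(0,t_*]\big)\le\frac cM\left(C_0+|g|_{4,\Omega^{t_*}}^4\right).
\]
The constants $c$ are absolute, so we can fix $M$ as a large absolute multiple of $(1+D')^4$. The term $|g|_{4,\Omega^{t_*}}^4$ is finite because $t_*<T$, and it is absorbed by the left-hand side. Together with \eqref{Gen}, this gives \eqref{key}.
\end{proof}

\section{Global estimate for regular solutions}\label{s6}

Here we prove Theorem~\ref{T3}, following the usual scheme for excluding Type~I blow-up. A critical bound on the drift makes the swirl H\"older continuous at the axis, as in \cite{CSTY1}. This closes the energy estimate for $(\Phi,\Gamma)$, as in \cite{CFZ}. For the first step we compare $u$ with functions of $(r,t)$ only, a device also used in \cite{Sh}. In this section constants may depend on the data, on the solution on $[0,3T/4]$, and on $\sup_{t<T}(T-t)^{3/2}\E(t)$.

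\begin{lemma}[H\"older decay of the swirl]\label{l6}
Under the assumptions of Theorem~\ref{T3} there is $\gamma\in(0,1)$ such that $|u|\le Cr^\gamma$ in $\Omega^T$.
\end{lemma}
\begin{proof}
Let $s_k=2^{-k}\sqrt T$ and $T_k=T-s_k^2$. Let $\alpha_0(t)=|W|_\infty$ and $\alpha_1(t)=|r^{1/10}W|_\infty$, so that
\[
|v_r|\le\min\{\alpha_0r,\ \alpha_1r^{9/10}\}.
\]
On $(T_k,T_{k+1})$ we have $|\Gamma|_2\le Cs_k^{-3/2}$ and $\int|\nabla\Gamma|_2^2\,dt\le Cs_k^{-3}$. By Lemma~\ref{lW} and H\"older's inequality there is $K$ such that
\begin{equation}\label{alph}
\int_{T_k}^{T_{k+1}}\alpha_0\,dt\le K,\qquad \int_{T_k}^T\alpha_1\,dt\le Ks_k^{1/10}\qquad\text{for all }k\ge0.
\end{equation}

Let $\mathcal P$ be the operator on the left-hand side of \eqref{equ}. Then $|\mathcal Pu|\le K_fr^2$. On functions of $(r,t)$ it acts as $\p_t+v_r\p_r-\p_r^2+\frac1r\p_r$. For $t>T_k$ we put
\[
A(t)=2\int_{T_k}^t\alpha_0,\qquad \sigma(t)=\frac{e^{A(t)}}{4\int_{T_k}^te^A},
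\]
so that $\sigma'=2\alpha_0\sigma-4\sigma^2$ and $\sigma\le e^A/(4(t-T_k))$. Define
\[
\phi_1=1-e^{-\sigma r^2},\qquad \phi_2=r^{1/10}+\frac1{10}\int_{T_k}^t\alpha_1,\qquad \phi_3=r^2e^{A}.
\]
Direct computation gives
\[
\mathcal P\phi_i\ge0\quad(i=1,2,3),\qquad \mathcal P\big((t-T_k)\phi_3\big)\ge r^2 .
\]
Moreover $\phi_1\to1$ as $t\downarrow T_k$, locally uniformly in $r>0$. We use these functions in the comparison principle on $\{0<r<R\}$, recalling that $u=0$ for $r=0$ and $r=R$.

\medskip\noindent\texttt{Step 1.} We show decay along the times $T_k$.

Let $\epsilon\in(0,\frac1{100}]$, and let $m_k$ be the least number such that
\[
|u(T_k)|\le m_k\big(1+\epsilon(r/s_k)^{1/10}\big).
\]
Then $m_0\le D$. By comparison, for $t>T_k$,
\begin{equation}\label{comp}
|u|\le m_k\big(\phi_1+\epsilon s_k^{-1/10}\phi_2\big)+K_fR^2(t-T_k).
\end{equation}
Put $\xi=r/s_k$ and $K'=e^{2K}$. At $t=T_{k+1}$, \eqref{comp} and \eqref{alph} give
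\[
|u|\le m_k\big(1-e^{-K'\xi^2}+\epsilon\xi^{1/10}+\epsilon K\big)+K_fR^2s_k^2 .
\]
Since $(1-\epsilon)2^{1/10}\ge1+\frac1{20}$, the bracket is at most $(1-\epsilon)(1+\epsilon(2\xi)^{1/10})$ provided that
\[
\epsilon(K+1)\le e^{-K'\xi^2}+\tfrac\epsilon{20}\xi^{1/10}.
\]
This holds for $\xi\ge\xi_0:=(20(K+1))^{10}$. It holds for $\xi\le\xi_0$ if we fix $\epsilon\le e^{-K'\xi_0^2}/(K+1)$. Therefore
\[
m_{k+1}\le(1-\epsilon)m_k+K_fR^2s_k^2 .
\]
It follows that $m_k\le Cs_k^\gamma$, where $2^{-\gamma}=1-\epsilon/2$.

\medskip\noindent\texttt{Step 2.} We deduce the claim.

For $t\le T_1$ it follows from smoothness, and for $r>2s_0$ from \eqref{max}. So let $t\in[T_{k+1},T_{k+2})$ and $r\le2s_0$.

If $r>s_k$, we choose $j\le k$ with $s_j<r\le2s_j$. We apply \eqref{comp} with $j$ in place of $k$, and use $\phi_1\le1$ and \eqref{alph}. This gives $|u|\le Cs_j^\gamma\le Cr^\gamma$.

If $r\le s_k$, we use that $|u(T_k)|\le2m_k(1+r^2/s_k^2)$ everywhere in $\Omega$. By comparison and \eqref{alph},
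\[
|u|\le2m_k\big(\phi_1+s_k^{-2}\phi_3\big)+K_f(t-T_k)\phi_3\le Cs_k^{\gamma-2}r^2\le Cr^\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We multiply \eqref{eqP} by $\Phi$ and \eqref{eqG} by $\Gamma$, and discard the nonnegative axis terms. Since $r\omega_r=-\p_zu$ and $r\omega_z=\p_ru$, integration by parts gives
\[
\int_\Omega\Phi(\omega_r\p_r+\omega_z\p_z)W=\int_\Omega v_\varphi\left(\p_rW\p_z\Phi-\p_zW\p_r\Phi\right).
\]
Also $\p_z(g^2)=-2g\Phi$. By Lemma~\ref{l6} we have $|v_\varphi|\le Cr^{\gamma-1}$ and $|g|\le Cr^{\gamma-2}$. Hence
\begin{multline*}
\frac12\frac d{dt}\left(|\Phi|_2^2+|\Gamma|_2^2\right)+|\nabla\Phi|_2^2+|\nabla\Gamma|_2^2\\
\le C|r^{\gamma-1}\nabla W|_2|\nabla\Phi|_2+C|r^{\frac\gamma2-1}\Phi|_2|r^{\frac\gamma2-1}\Gamma|_2+C\left(|\Phi|_2+|\Gamma|_2\right).
\end{multline*}
By \eqref{hardy} with $\eta$ small, and by \eqref{ell}, the right-hand side is at most
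\[
\tfrac12\left(|\nabla\Phi|_2^2+|\nabla\Gamma|_2^2\right)+C\left(1+|\Phi|_2^2+|\Gamma|_2^2\right).
\]
Gronwall's inequality gives $X(T)<\infty$.
\end{proof}

\end{document}
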